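\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,lmodern,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\inte}{int}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Unavoidable Stickiness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On stratified spaces, an open set of distributions can have all of its Fr\'echet means on the singular set. This stickiness is usually explained by unbounded negative curvature, which suggests that another metric or another loss function might remove it. We show that this is impossible at topological singularities. Consider any notion of mean that is continuous, is Fisher consistent, and assigns to a mixture of two populations with a common mean that same mean. On a triangulable space, away from the boundary, every such mean is Wasserstein sticky near every non-manifold point. Conversely, nonsticky means exist near every manifold point. Thus unavoidable stickiness characterizes the singular set, with no assumption on curvature. Consequently, generalized Fr\'echet means of phylogenetic trees are sticky or nonunique in every geometry, and no such mean is manifold stable on Kendall's spaces of five or more landmarks in $\RR^3$. We also show that symmetry in the leaf labels forces stickiness at the star tree, and we confirm the conjecture that Fr\'echet means in wald space can be sticky.
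\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, data take values in a complete separable metric space $Z$ and are summarized by a point of a metric space $(M,d)$. Often $Z\subseteq M$. For $q\geq 1$, we write $\cP^q(Z)$ for the Borel probability distributions with finite $q$-th moment, equipped with the Wasserstein distance $W_q$. The standard summary of $P\in\cP^2(M)$ is its \emph{Fr\'echet mean}, a minimizer of
\[
y\mapsto \int_M d^2(y,z)\,\mathrm dP(z).
\]
On open books \cite{HHL13}, on the kale \cite{HMMN15} and on orthant spaces \cite{BL18}, which include the BHV tree spaces \cite{BHV01}, this mean can \emph{stick} to a lower dimensional set: it stays there under all small changes of $P$. Sample means then eventually have no fluctuation transversal to that set, and the usual asymptotic tests break down.

Lammers, Tran Van and Huckemann \cite{LTH23} compare several flavors of stickiness. For geodesically complete, locally compact CAT($\kappa$) spaces they show that the Fr\'echet mean can stick to a point exactly if the point is \emph{prismatic}, which is a condition on angles. They ask for a study of generalized Fr\'echet means, and of spaces without curvature bounds such as the wald space \cite{LGNH24}. The limit theorems and inferential methods of \cite{MMT23,LNH24,Jaf26} also concern the Fr\'echet mean under an upper curvature bound.

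This leaves open whether stickiness belongs to the space or to the chosen mean. Hotz et al.\ \cite{HHL13} suggested that on open books its origin is topological. Here we prove that all topological singularities of a triangulable space, apart from its boundary, force stickiness of every mean satisfying three axioms, and that nothing else does.

\subsection{Three Axioms and the Flavors of Stickiness}

A \emph{mean near} $x\in M$ is a map $\fb:\cU\to M$ on an open set $\cU\subseteq\cP^q(Z)$, for some $Z$ and $q$, with the following properties.
\begin{description}
\item[continuity] (C): $\fb$ is continuous;
\item[mixture consistency] (M): if $\fb(P)=\fb(Q)$, then $\fb$ takes this same value on every mixture $(1-t)P+tQ$, $0\le t\le 1$, that lies in $\cU$;
\item[Fisher consistency] (F): $\fb$ comes with a continuous family $y\mapsto R_y\in\cU$, defined for $y$ in a neighborhood of $x$, such that $\fb(R_y)=y$.
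\end{description}
Typically $R_y$ is the point mass $\delta_y$, or a model distribution with parameter $y$. We do not require $\fb$ to minimize anything, and the metric of $M$ enters only through its topology.

Following \cite{LTH23}, with respect to a set $S\subseteq M$ we call $P\in\cU$
\begin{description}
\item[Wasserstein sticky] if $\fb$ maps a neighborhood of $P$ into $S$;
\item[perturbation sticky] if for each $z\in Z$ we have $\fb((1-t)P+t\delta_z)\in S$ for all small $t\ge 0$;
\item[sample sticky] if the empirical measures $P_n$ of an i.i.d.\ sample a.s.\ satisfy $\fb(P_n)\in S$ for all large $n$.
\end{description}
The first flavor implies the other two, because $(1-t)P+t\delta_z\to P$ and a.s.\ $P_n\to P$ in $W_q$. We say that $\fb$ \emph{sticks to $S$ at $x$} if $R_x$ is a limit of distributions that are Wasserstein sticky on $S$. This is the topological notion of \cite[Definition 7.10]{HMMN15}, applied to $R_x$.

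\subsection{Two Scenarios}

Let $\Sing(M)$ be the set of points having no neighborhood homeomorphic to any $\RR^m$, $m\geq0$. For a nonempty finite simplicial complex $L$, let $CL=([0,\infty)\times L)/(\{0\}\times L)$ be the open cone, with cone point $\cO$.
\begin{description}
\item[Scenario I:] $M$ is homeomorphic to a locally finite simplicial complex, and $x\notin\partial M$. Here the \emph{boundary} $\partial M$ is the union of the closed simplices whose link is a single vertex.
\item[Scenario II:] an open neighborhood $B$ of $x$ is identified, by a homeomorphism, with $\RR^s\times CL$, $s\geq0$, so that $x=(0,\cO)$. Every maximal simplex of the \emph{link} $L$ occurs in some reduced simplicial cycle of $L$ mod $2$. We call $\Sigma=\RR^s\times\{\cO\}$ the \emph{stratum} of $x$.
\end{description}
Semialgebraic sets and Whitney stratified spaces are triangulable \cite{Gor78}, so Scenario I covers the usual spaces of trees and of landmark shapes.

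\subsection{Relating Stickiness to Topology}

The main result is Theorem \ref{thm:main}. It states that in Scenario I,
\[
x\in\Sing(M)\quad\Longleftrightarrow\quad\text{every mean near $x$ sticks to $\Sing(M)$ at $x$}.
\]
It rests on Theorem \ref{thm:link}: in Scenario II, a mean that does not stick to $\Sigma$ forces the cup products of $L$ to vanish. By Poincar\'e duality, a link that is a closed manifold must then be a homology sphere. Sections \ref{scn:simplex} and \ref{scn:details} contain the proof. Section \ref{scn:appl} treats tree and shape spaces, including the star tree (Theorem \ref{thm:star}) and the wald space (Theorem \ref{thm:wald}).

Two lines of work outside non-Euclidean statistics are related. Axiom (M) is the property of \emph{convex level sets} from the theory of elicitation \cite{Osb85}. For continuous real valued functionals that are nowhere locally constant, it forces the level sets to be hyperplanes \cite{LPS08,SPWZ14}. In topological social choice \cite{Eck54,CH83}, continuous averaging is obstructed by the global homotopy type of a space. The obstruction found here is local, and it is present on contractible spaces such as tree spaces.

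\subsection{Notation and Topological Tools}\label{scn:tools}

Coefficients lie in a field $\Lambda$. We use singular homology and Alexander--Spanier cohomology, which agrees with singular cohomology on locally contractible metric spaces. The subscript $c$ in $H^*_c$ indicates compact supports. We rely on three classical theorems.
\begin{description}
\item[Vietoris--Begle] \cite[Section 6.9]{Spa66}. Let $g:X\to Y$ be a proper continuous surjection of locally compact metric spaces, whose fibers are convex subsets of a Euclidean space. Then $g$ induces isomorphisms $H^*_c(Y)\cong H^*_c(X)$ and, for closed $Y'\subseteq Y$, $H^*(Y,Y\setminus Y')\cong H^*(X,X\setminus g^{-1}(Y'))$.
\item[Alexander duality] \cite[Section 6.9]{Spa66}. If $E\subseteq\RR^N$ is open and $Y$ is closed in $E$, then $H_j(E,E\setminus Y)\cong H_c^{N-j}(Y)$ for all integers $j$.
\item[Manifold recognition] \cite{Can79,Edw80}, see \cite[Section 10.4]{Dav08}. A simplicial complex that is an integral homology $m$-manifold, $m\geq3$, is a topological manifold if and only if the links of its vertices are simply connected. For $m=4$ this follows from the Poincar\'e conjecture, proved by Perelman.
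\end{description}

In Scenario II, write $B_r$ for the set of $(w,t,l)\in\RR^s\times CL$ with $|w|<r$ and $t<r$, and $p:B\setminus\Sigma\to L$ for the projection. The local cohomology at $x$ is
\begin{equation}\label{eq:local}
\cH^k:=H^k(B,B\setminus\{x\})\cong\widetilde H^{k-s-1}(L).
\end{equation}
Since $B_r$ is a cone with apex $x$, the natural map $\cH^*\to H^*_c(B_r)$ is an isomorphism.

\begin{remark}\label{rmk:VB}
Let $K\subset\RR^N$ be compact and convex, and let $f:K\to B$ be continuous with convex fibers. If $f(K)$ contains some $B_r$, then
\[
f^*:\cH^*\to H^*(K,K\setminus f^{-1}(x))
\]
is an isomorphism. This is Vietoris--Begle over $B_r$, followed by excision.
\end{remark}

\section{Sticky Means and Singular Points}

\subsection{Means That Satisfy the Axioms}

On a separable Hadamard space, the Fr\'echet mean satisfies the axioms on all of $\cP^1(M)$, since it is $1$-Lipschitz for $W_1$ \cite[Theorem 6.3]{Stu03}. For generalized Fr\'echet means, uniqueness is the essential requirement.

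\begin{proposition}\label{prop:loss}
Let $Z$ and $K\subseteq M$ be compact, and let $\rho:K\times Z\to\RR$ be continuous. Suppose that $y\mapsto\int\rho(y,z)\,\mathrm dP(z)$ has a unique minimizer $\fb(P)\in K$ for all $P$ in an open set $\cU\subseteq\cP^1(Z)$. Then $\fb$ satisfies (C) and (M).
\end{proposition}

\begin{proof}
If $Q_j\to P$, the expected losses converge uniformly on $K$. So every cluster point of $\fb(Q_j)$ is a minimizer for $P$, which gives (C). A common minimizer of two functions minimizes their convex combinations, which gives (M).
\end{proof}

Axiom (F) holds with $R_y=\delta_y$ if $\rho(\cdot,y)$ is minimal only at $y$. It also holds if $\rho$ is the negative log-likelihood of an identifiable continuous model $(R_y)$ in $\cU$. Diffusion means \cite{EHHS23} are defined by such a likelihood. Unique roots of estimating equations $\int\psi(y,z)\,\mathrm dP(z)=0$ satisfy (M) as well.

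\subsection{The Characterization}

The proof of the following theorem is deferred to Section \ref{scn:details}.

\begin{theorem}\label{thm:link}
In Scenario II, suppose that some mean near $x$ does not stick to $\Sigma$ at $x$.
\begin{enumerate}
\item[(i)] Either $L$ has the cohomology of two points over every field, or $L$ is connected and, over every field, the product of any two classes of positive degree in $H^*(L)$ vanishes.
\item[(ii)] If $s=0$, $L$ is connected and $H^1(L;\FF_2)=0$, then $L$ is simply connected.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
In Scenario I, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $x\in\Sing(M)$.
\item[(ii)] Every mean near $x$ sticks to $\Sing(M)$ at $x$.
\item[(iii)] For every mean near $x$, some distribution is Wasserstein sticky on some closed nowhere dense subset of $M$.
\end{enumerate}
\end{theorem}

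\begin{proof}
The open star of an $s$-simplex with nonempty link $L$ is homeomorphic to $\RR^s\times CL$, with the open simplex corresponding to $\RR^s\times\{\cO\}$. Hence the closed set $\Sing(M)$ is a subcomplex. It contains no maximal simplex of $M$, so it is nowhere dense. This gives ``(ii) $\Rightarrow$ (iii)''.

``(iii) $\Rightarrow$ (i)'': Suppose that $\varphi$ is a homeomorphism from an open neighborhood of $x$ onto $\RR^m$ with $\varphi(x)=0$. Let $Z$ be the preimage of the closed unit ball and put
\[
\fb(P)=\varphi^{-1}\Big(\int_Z\varphi\,\mathrm dP\Big),\qquad P\in\cP^1(Z).
\]
This is a mean near $x$, with $R_y=\delta_y$. For small $t>0$, any given neighborhood of $P$ contains all $(1-t)P+t\delta_z$, $z\in Z$. Their means fill a set with nonempty interior, so (iii) fails.

``(i) $\Rightarrow$ (ii)'': Suppose that $x\in\Sing(M)$ and that $\fb$ does not stick to $\Sing(M)$ at $x$. By continuity of $y\mapsto R_y$, the same holds at all nearby points. We may therefore assume that $x$ lies in the interior $\Sigma$ of a maximal simplex of $\Sing(M)$. Let $s$ be the dimension of this simplex, $L$ its link, and $B=\RR^s\times CL$ its open star. The link is nonempty because $x$ is singular, and it is not a single point because $x\notin\partial M$.

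By maximality, $B\setminus\Sigma\cong\RR^{s+1}\times L$ consists of manifold points. So each component of $L$ is a closed homology manifold. The top simplices of a component of positive dimension form a cycle mod $2$. An isolated vertex forms a reduced cycle together with any other vertex. Thus we are in Scenario II, and Theorem \ref{thm:link} applies.

A component of positive dimension has nonzero top cohomology mod $2$. Hence, if $L$ has the cohomology of two points, it consists of two points and $B\cong\RR^{s+1}$.

Otherwise, $L$ is connected, of dimension $l\geq1$, with vanishing products. Poincar\'e duality gives $H^j(L;\FF_2)=0$ for $0<j<l$. If $l\leq2$, then $L$ is a manifold, hence a sphere, and $B$ is Euclidean. If $l\geq 3$, then $H^1(L;\FF_2)=0$, so $L$ is orientable and Poincar\'e duality holds over every field. Thus $L$ has the homology of the $l$-sphere over every field, and so over $\mathbb Z$. It follows that $B$ is an integral homology manifold. The link of a point of $\Sigma$ is the $s$-fold suspension of $L$. It is simply connected, by connectedness of $L$ if $s\geq1$ and by Theorem \ref{thm:link}(ii) if $s=0$. All other points of $B$ are manifold points and so have simply connected links. By manifold recognition, $B$ is a topological manifold.

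In each case this contradicts $x\in\Sing(M)$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
In Scenario I, let $x\in\Sing(M)$, and let $\psi:[0,\infty)\to\RR$ be continuous and strictly increasing. Consider the minimizers over $M$ of $y\mapsto\int\psi(d(y,z))\,\mathrm dP(z)$. For every sufficiently small compact neighborhood $Z$ of $x$, either some $P\in\cP^1(Z)$ has more than one minimizer, or the minimizer lies in $\Sing(M)$ for all $P$ in a nonempty open subset of $\cP^1(Z)$.
\end{corollary}

\begin{proof}
If $Z$ lies within distance $r$ of $x$, it suffices to minimize over the closed ball of radius $2r$, which is compact for small $r$. If minimizers are unique, they define a mean near $x$ by Proposition \ref{prop:loss}, with $R_y=\delta_y$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Counterexamples}

None of the axioms can be dropped. Let $Z=M$ be the $3$-spider, the cone over three points, so that $\Sing(M)=\{\cO\}$. For $P\in\cP^1(M)$, let $m_i$ be the integral of $d(\cO,\cdot)$ over the $i$-th leg.

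\begin{example}[Without (M)]
Place $\fb(P)$ on a leg with largest $m_i$, at distance from $\cO$ equal to the difference between the largest and the second largest $m_i$. Then (C) and (F) hold. We have $\fb(P)=\cO$ only if two of the $m_i$ agree, which happens on a nowhere dense set.
\end{example}

\begin{example}[Without (C)]
Take unit vectors $e_1,e_2,e_3\in\RR^2$ with sum zero and put $v=\sum_im_ie_i$. Let $i$ be the smallest index maximizing $\langle v,e_i\rangle$, and place $\fb(P)$ on leg $i$ at distance $\langle v,e_i\rangle$. This extrinsic mean satisfies (M) and (F), and it equals $\cO$ only if $v=0$.
\end{example}

\begin{example}[Without (F), or on the boundary]
A constant map with value different from $\cO$ satisfies (C) and (M). On $[0,\infty)$, the expectation satisfies all three axioms, and only $\delta_0$ has its mean at the singular boundary point $0$.
\end{example}

\begin{example}[Avoidable stickiness]
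The kale is homeomorphic to $\RR^2$. Its Fr\'echet mean sticks to the cone point \cite{HMMN15}, but by Theorem \ref{thm:main} there is another mean near that point which does not.
\end{example}

\section{Reduction to a Simplex of Mixtures}\label{scn:simplex}

In this section we work in Scenario II, with a mean $\fb$ near $x$. Let $\cU_0\subseteq\cU$ be an open convex neighborhood of $R_x$ with $\fb(\cU_0)\subseteq B$. Any small ball will do, since $W_q^q$ is convex under mixing. After rescaling the coordinates of $B$, we may assume that $R_y$ is defined and lies in $\cU_0$ for all $y\in\overline B_2$.

Given $Q_0,\dots,Q_N\in\cU_0$, let $U$ be the simplex of strictly positive weights, regarded as an open convex subset of $\RR^N$, and define
\begin{equation}\label{eq:f}
f:U\to B,\qquad f(\lambda)=\fb\Big(\sum_{j=0}^N\lambda_jQ_j\Big).
\end{equation}
By (C) and (M), $f$ is continuous and has convex fibers.

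\subsection{Choosing the Simplex}

\begin{lemma}\label{lem:cover}
There is $\eta>0$ with the following property. If every $R_y$, $y\in\overline B_2$, has distance less than $\eta$ from some $Q_j$, then $f(C)\supseteq B_1$ for some compact $C\subset U$.
\end{lemma}

\begin{proof}
Since $B$ is a polyhedron, there is $\epsilon>0$ such that every continuous $g:\overline B_2\to B$ that is $\epsilon$-close to the inclusion is homotopic to it, through maps sending $\overline B_2\setminus B_2$ into $B\setminus B_1$. We claim that the image of such a $g$ contains $B_1$.

Let $y\in B_1\setminus\Sigma$ be such that $p(y)$ is interior to a maximal simplex of $L$, and let $\zeta$ be a reduced cycle mod $2$ containing this simplex. The product of the $s$-disk with the cone over $\zeta$ is a relative cycle of $(\overline B_2,\overline B_2\setminus B_2)$, and it is nonzero in $H_*(B,B\setminus\{y\};\FF_2)$. By the homotopy, so is its image under $g$. Hence $g$ attains $y$. Such points $y$ are dense in $B_1$ and the image of $g$ is compact, which proves the claim.

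By (C), (F) and compactness, there is $\eta>0$ such that $P\in\cU_0$, $y\in\overline B_2$ and $W_q(P,R_y)<\eta$ imply $d(\fb(P),y)<\epsilon$. Take a partition of unity $\lambda(y)=(\lambda_j(y))_j$ on $\overline B_2$ subordinate to the sets $\{y:W_q(R_y,Q_j)<\eta\}$. By convexity of $W_q^q$,
\[
W_q\Big(\sum_j\lambda_j(y)Q_j,\,R_y\Big)<\eta\quad\text{for all }y\in\overline B_2.
\]
This remains true after moving $\lambda(y)$ slightly toward the barycenter, so we may assume that $\lambda$ takes values in $U$. Apply the claim to $g=f\circ\lambda$, and put $C=\lambda(\overline B_2)$.
\end{proof}

\begin{lemma}\label{lem:generic}
If $\fb^{-1}(\Sigma)\cap\cU_0$ has empty interior, then the $Q_j$ in Lemma \ref{lem:cover} can be chosen such that $f^{-1}(\Sigma)$ is nowhere dense in $U$.
\end{lemma}

\begin{proof}
Fix $N$ for which some tuple satisfies the hypothesis of Lemma \ref{lem:cover}. Such tuples form an open subset of $\cU_0^{N+1}$.

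For fixed $\lambda\in U$, the tuples with $f(\lambda)\notin\Sigma$ form an open set. To see that it is dense, start from any tuple and let $P=\sum_j\lambda_jQ_j$. Choose $P'$ close to $P$ with $\fb(P')\notin\Sigma$. Disintegrate an optimal coupling into a Markov kernel taking $P$ to $P'$, and let $Q_j'$ be the image of $Q_j$ under this kernel. Then
\[
\sum_j\lambda_jQ_j'=P',\qquad\sum_j\lambda_jW_q^q(Q_j,Q_j')\leq W_q^q(P,P'),
\]
which proves density. By Baire's theorem, there is a dense set of tuples for which the closed set $f^{-1}(\Sigma)$ contains no rational point of $U$.
\end{proof}

\subsection{Local Cohomology Along a Fiber}

Now let $f:U\to B$ be any continuous map with convex fibers on an open convex set $U\subseteq\RR^N$, such that $f(C)$ is a neighborhood of $x$ for some compact $C\subset U$. Let $F=f^{-1}(x)$, let $A$ be its affine hull, and let $c$ be the codimension of $A$. Choose the origin in the relative interior of $F$, write $\RR^N=A\times T$, and identify $A$ with $A\times\{0\}$. Interiors of subsets of $A$ or $T$ are taken in $A$ or $T$.

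Choose a compact convex set $A_1\subset A\cap U$ whose interior contains $0$ and $F\cap C$. Choose $\theta\in(0,1)$ such that the interior of $A_0=\theta A_1$ still contains $F\cap C$. Finally, choose a closed ball $T_1\subseteq T$ around $0$ with $A_1\times T_1\subset U$. Put
\[
K_i=A_i\times T_1\quad(i=0,1),\qquad D=\theta\,(F\cap A_1),
\]
and let $\tau$ generate $H^c(T_1,T_1\setminus\{0\})$. The third part of the next lemma shows that $D$, which stays away from the relative boundary of $F$, carries all of the local cohomology.

\begin{lemma}\label{lem:box}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $f(K_0)$ is a neighborhood of $x$, and $f^*:\cH^*\to H^*(K_i,K_i\setminus F)$ is an isomorphism for $i=0,1$.
\item[(ii)] If $A_1\subseteq F$, then $\cH^*$ is one-dimensional and concentrated in degree $c$. Otherwise, $\cH^k=0$ for all $k\leq c$.
\item[(iii)] Every class in $H^*(K_0,K_0\setminus F)$ is the restriction of a class $\gamma\times\tau\in H^*(K_0,K_0\setminus D)$ with $\gamma\in H^*(A_0,A_0\setminus D)$.
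\end{enumerate}
\end{lemma}

\begin{proof}
The interior of $K_0$ contains $F\cap C$. So $f(C\setminus\inte K_0)$ is a compact set missing $x$, and $f(K_0)$ is a neighborhood of $x$. Remark \ref{rmk:VB} gives (i).

By the K\"unneth formula, $\gamma\mapsto\gamma\times\tau$ is an isomorphism $H^{k-c}(A_i,A_i\setminus F)\to H^k(K_i,K_i\setminus F)$. Since $A_1$ is contractible, (ii) follows.

It also follows that the inclusion $j:(A_0,A_0\setminus F)\to(A_1,A_1\setminus F)$ induces an isomorphism. Since $F$ is convex and contains $0$, a point outside $F$ remains outside when multiplied by a factor in $[1,1/\theta]$. Hence $j$ is homotopic to the composition
\[
(A_0,A_0\setminus F)\hookrightarrow(A_0,A_0\setminus D)\xrightarrow{\;u\mapsto u/\theta\;}(A_1,A_1\setminus F).
\]
The second map is a homeomorphism of pairs. So the first one induces an isomorphism, which gives (iii).
\end{proof}

\section{Details on the Link of a Nonsticky Stratum}\label{scn:details}

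We now prove Theorem \ref{thm:link}. The plan is to surround $D$ by a thin convex slab. Every class of positive degree from $L$ will vanish on the part of the slab that is not mapped into $\Sigma$. On the other hand, every local cohomology class will have a representative supported in that same part. Products must then be zero.

Since the given mean does not stick to $\Sigma$ at $x$, we can choose $\cU_0$ such that $\fb^{-1}(\Sigma)\cap\cU_0$ has empty interior. Lemmas \ref{lem:cover} and \ref{lem:generic} give $f:U\to B$ and a compact $C\subset U$ such that $f(C)\supseteq B_1$ and the closed set
\[
\Omega:=f^{-1}(\Sigma)
\]
is nowhere dense in $U$.

\paragraph{Step 1: Nearby fibers over $\Sigma$ cross a slab.}
We first move $x$ to a generic point of $\Sigma$, by the argument of Fort \cite{For51}. For each closed ball $J\subset U$ with rational center and radius, the boundary in $\Sigma$ of the closed set $\Sigma\cap f(J)$ is nowhere dense in $\Sigma$. Choose a point of $\Sigma\cap B_1$ outside these countably many boundaries. The conclusions to be proved concern only $L$, so we may translate $\RR^s$ and call this point $x$. Then $f(C)$ is still a neighborhood of $x$, and
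\begin{equation}\label{eq:lsc}
\text{each open set meeting $F=f^{-1}(x)$ also meets $f^{-1}(y)$ for all $y\in\Sigma$ close to $x$.}
\end{equation}

We use the notation of Lemma \ref{lem:box}. Fix $\theta'\in(\theta,1)$ and let $G=\theta'\inte(F\cap A_1)$. This is an open convex subset of $A$ with
\[
D\subseteq G\subseteq\overline G\subseteq\inte(F\cap A_1).
\]
For sufficiently small $r>0$, the following hold:
\begin{enumerate}
\item[(a)] $B_r\subseteq f(K_0)$;
\item[(b)] $f^{-1}(B_r)$ does not meet $\overline G\times\partial T_1$;
\item[(c)] $f^{-1}(y)$ meets $\{u\}\times T_1$ for all $y\in\Sigma\cap B_r$ and $u\in\overline G$.
\end{enumerate}
Here (a) is Lemma \ref{lem:box}(i), and (b) holds because $\overline G\times\partial T_1$ is compact and misses $F$. For (c), choose finitely many points of $\inte(F\cap A_1)$ whose convex hull contains $\overline G$ in its interior. By \eqref{eq:lsc}, for $y\in\Sigma$ near $x$ the convex set $f^{-1}(y)\cap K_1$ contains a point close to each of them. Its projection to $A$ therefore contains $\overline G$.

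\paragraph{Step 2: The codimension $c$ exceeds $s$.}
Consider the open set
\[
E_r=f^{-1}(B_r)\cap(G\times\inte T_1)\subseteq\RR^N
\]
and the map
\[
E_r\cap\Omega\to G\times(\Sigma\cap B_r)\cong\RR^{N-c+s},\qquad(u,v)\mapsto\big(u,f(u,v)\big).
\]
This map is proper by (b) and surjective by (c), and its fibers are convex. Vietoris--Begle and Alexander duality give, for all integers $j$,
\begin{equation}\label{eq:dual}
H_j(E_r,E_r\setminus\Omega)\cong H_c^{N-j}(\RR^{N-c+s})=
\begin{cases}\Lambda&\text{if }j=c-s,\\0&\text{otherwise.}\end{cases}
\end{equation}
The left-hand side vanishes for $j<0$. It also vanishes for $j=0$, since the nowhere dense set $\Omega$ contains no component of $E_r$. Hence
\begin{equation}\label{eq:cs}
c>s.
\end{equation}

If $A_1\subseteq F$, then $\widetilde H^*(L)$ is one-dimensional and concentrated in degree $c-s-1$, over every field, by Lemma \ref{lem:box}(ii) and \eqref{eq:local}. This implies assertion (i) of the theorem. So in Steps 3 to 5 we may assume the other case of Lemma \ref{lem:box}(ii), which says that
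\begin{equation}\label{eq:low}
\widetilde H^i(L)=0\quad\text{for }i\leq c-s-1.
\end{equation}
By \eqref{eq:cs}, $L$ is then connected. It remains to show that products vanish.

\paragraph{Step 3: Classes of $L$ vanish in the slab off $\Omega$.}
Since $f(\overline G)=\{x\}$, there is an open ball $T'\subseteq\inte T_1$ around $0$ with $f(\overline G\times T')\subseteq B_r$. As in (b), there is $r'\in(0,r)$ such that $f^{-1}(B_{r'})\cap(\overline G\times T_1)\subseteq\overline G\times T'$. Thus
\[
E_{r'}\subseteq G\times T'\subseteq E_r.
\]
We claim that
\begin{equation}\label{eq:vanish}
(p\circ f)^*a=0\ \text{ in }H^i(E_{r'}\setminus\Omega)\qquad\text{for all }a\in H^i(L),\ i>0.
\end{equation}
For $i=c-s-1$ this follows from \eqref{eq:low}. For all other $i>0$, the map $H_i(E_r\setminus\Omega)\to H_i(E_r)$ is injective by \eqref{eq:dual}. The map $H_i(E_{r'}\setminus\Omega)\to H_i(E_r)$ is zero, because it factors through the homology of the convex set $G\times T'$. Therefore $H_i(E_{r'}\setminus\Omega)\to H_i(E_r\setminus\Omega)$ is zero, and so is the dual map in cohomology. Since $p\circ f$ is defined on $E_r\setminus\Omega$, this proves \eqref{eq:vanish}.

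\paragraph{Step 4: Local classes can be supported in the slab off $\Omega$.}
Let
\[
V=K_0\cap f^{-1}(B_{r'}),\qquad V'=V\cap(G\times T_1).
\]
Then $V'$ is open in $V$, and $D\subseteq V'\subseteq E_{r'}$. We claim that extension by zero,
\begin{equation}\label{eq:onto}
H^*_c(V'\setminus\Omega)\to H^*_c(V),
\end{equation}
is surjective.

By (a) and Vietoris--Begle, $H^*_c(V)\cong H^*_c(B_{r'})\cong\cH^*$. So by Lemma \ref{lem:box}(i) and (iii), every class in $H^*_c(V)$ comes from some
\[
\gamma\times\tau\in H^*(K_0,K_0\setminus D)\cong H^*(V',V'\setminus D).
\]
As $D$ is compact, $\gamma\times\tau$ defines a class $\xi\in H^*_c(V')$ that extends to the given one. In view of the exact sequence
\[
H^*_c(V'\setminus\Omega)\to H^*_c(V')\to H^*_c(V'\cap\Omega),
\]
it suffices to show that $\xi$ restricts to zero on $V'\cap\Omega$. This set is contained in
\[
Y=\big((A_0\cap\overline G)\times T_1\big)\cap f^{-1}(\Sigma\cap B_{r'}).
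\]
The map $f:Y\to\Sigma\cap B_{r'}$ is proper, has convex fibers, and is surjective by (c). Since $\overline G\subseteq F\subseteq A$, a point $(u,v)\in Y$ lies in $F$ exactly if $v=0$. Hence the pullback of $\tau$ under the projection $Y\to T_1$ lies in
\[
H^c(Y,Y\setminus F)\cong H^c(\RR^s,\RR^s\setminus\{0\}),
\]
and this group is zero by \eqref{eq:cs}. The restriction of $\gamma\times\tau$ to $(Y,Y\setminus D)$ is the cup product of this pullback with the pullback of $\gamma$, so it vanishes. Thus $\xi$ restricts to zero on $V'\cap\Omega$, and \eqref{eq:onto} is surjective.

\paragraph{Step 5: Products vanish.}
Since $B_{r'}\setminus\Sigma\cong\RR^{s+1}\times L$, Vietoris--Begle and the K\"unneth formula give isomorphisms
\begin{equation}\label{eq:module}
H^k_c(V\setminus\Omega)\cong H^k_c(B_{r'}\setminus\Sigma)\cong H^{k-s-1}(L).
\end{equation}
Under them, multiplication by $(p\circ f)^*a$ corresponds, up to sign, to multiplication by $a\in H^*(L)$. Moreover, $H^k_c(V\setminus\Omega)\to H^k_c(V)$ is injective for $k>s+1$, because its kernel is the image of $H^{k-1}_c(V\cap\Omega)\cong H_c^{k-1}(\RR^s)=0$.

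Let $a,a'\in H^*(L)$ have positive degrees, and let $\beta\in H^k_c(V\setminus\Omega)$ correspond to $a'$, so that $k>s+1$. By Step 4 and the injectivity just noted, $\beta$ is the extension by zero of some $\beta'\in H_c^k(V'\setminus\Omega)$. Then $(p\circ f)^*a\smile\beta$ is the extension by zero of
\[
\big((p\circ f)^*a\big)\big|_{V'\setminus\Omega}\smile\beta'.
\]
The first factor vanishes by \eqref{eq:vanish}. So $a\smile a'=0$ by \eqref{eq:module}. The field was arbitrary, and assertion (i) follows.

\paragraph{Step 6: The fundamental group.}
Assume the hypotheses of assertion (ii), and take $\Lambda=\FF_2$. By Lemma \ref{lem:box}(i) and \eqref{eq:local},
\[
\widetilde H^i(K_1\setminus F)\cong\cH^{i+1}\cong\widetilde H^i(L)=0,\qquad i=0,1.
\]
By \eqref{eq:cs}, $F$ lies in a hyperplane through $0$. Choose $e_+,e_-\in K_1$ strictly on opposite sides of it, and let $X_\pm$ be the set of points of $K_1$ whose segment to $e_\pm$ misses $F$. These two sets are open in $K_1$ and star-shaped, and their union is $K_1\setminus F$. By the Mayer--Vietoris sequence, $X_+\cap X_-$ is nonempty and connected. By van Kampen's theorem, $K_1\setminus F$ is simply connected.

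Hence $f:K_1\setminus F\to B\setminus\{x\}$ lifts to the universal cover of $B\setminus\{x\}$. The lift is constant on the fibers of $f$, since they are connected. Over $B_r\setminus\{x\}$ the map $f$ is a proper surjection, hence a quotient map, so the lift descends to a section of the universal cover over $B_r\setminus\{x\}$. The inclusion of this set into $B\setminus\{x\}\simeq L$ is a homotopy equivalence. Therefore $L$ is simply connected, and Theorem \ref{thm:link} is proved. \qed

\section{Stickiness in Tree Spaces and Shape Spaces}\label{scn:appl}

\subsection{Unresolved Trees and Collinear Shapes}

Let $\cT_n$ be the BHV space of unrooted trees with $n\geq4$ labeled leaves, with pendant edges ignored \cite{BHV01}. Exactly three maximal orthants meet along each orthant of codimension one. So $\cT_n$ has no boundary, and its singular set consists of the unresolved trees. Theorem \ref{thm:main} gives the following.

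\begin{corollary}
Let $M$ be homeomorphic to $\cT_n\times\RR^j$, $j\geq0$. Then every mean near an unresolved tree $x$ sticks to the set of unresolved trees at $x$.
\end{corollary}

This applies to the trees with positive pendant edges in the BHV, tropical and wald geometries alike. By Corollary \ref{cor:dichotomy}, tree valued Fr\'echet means and medians in each of these geometries are sticky or nonunique. Whether tropical Fr\'echet means are sticky is asked in \cite{TMM26}.

In shape analysis, a mean is called \emph{manifold stable} if it is a regular shape whenever regular shapes have positive probability \cite{Huc12}. For landmarks in $\RR^3$, the regular shapes are the noncollinear ones.

\begin{corollary}
In Kendall's shape space of $k\geq5$ landmarks in $\RR^3$, every mean near a collinear shape $x$ sticks to the collinear shapes at $x$. If its data space is the closure of an open neighborhood of $x$, then it is not manifold stable.
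\end{corollary}

\begin{proof}
The isotropy group in $SO(3)$ of a collinear preshape is $SO(2)$. It acts by complex scalars on the normal space $\mathbb C^{k-2}$ to the manifold of collinear preshapes. By the slice theorem, we are in Scenario II with $s=k-2$ and $L=\mathbb CP^{k-3}$. For $k\geq5$, the generator of $H^2(L)$ has nonzero square, so Theorem \ref{thm:link} gives the first assertion. The second follows because distributions on finitely many regular shapes are dense.
\end{proof}

Intrinsic and Ziezold means are known to be manifold stable for these finitely supported distributions \cite{Huc12}. So they cannot be unique for all distributions concentrated near a collinear shape, and no other continuous Fisher consistent loss has both properties.

\subsection{The Star Tree}

Theorem \ref{thm:main} locates stickiness on the maximal singular strata. If the mean treats all taxa alike, stickiness also occurs at the star tree $\cO\in\cT_n$.

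\begin{theorem}\label{thm:star}
Let $\fb:\cP^q(\cT_n)\to\cT_n$ satisfy (C), (M) and $\fb(\delta_y)=y$ for all $y$, and let it commute with permutations of the leaf labels. Then every neighborhood of $\cO$ carries a finitely supported distribution that is sample sticky and perturbation sticky on $\{\cO\}$.
\end{theorem}

\begin{proof}
We have $\cT_n=CL$ for a complex $L$ of dimension $n-4$. Every binary tree is compatible with some cyclic order of the leaves, and the trees compatible with a fixed cyclic order form an $(n-4)$-sphere in $L$, dual to an associahedron \cite{BHV01}. So we are in Scenario II with $s=0$, and $\cH^{n-3}\neq0$ for $\Lambda=\FF_2$.

Let $\Gamma$ be the alternating group on the leaves. It is transitive on the splits with given part sizes, and among these there are incompatible ones. Hence $\cO$ is the only tree fixed by $\Gamma$.

Scale the cone so that $\overline B_2$ is a small ball around $\cO$. Apply Lemma \ref{lem:cover} to the point masses of a sufficiently fine finite $\Gamma$-invariant subset of $\overline B_2$. Then $\Gamma$ acts on $U$ by permuting weights, and $f$ from \eqref{eq:f} is equivariant. So $F=f^{-1}(\cO)$ is invariant and contains all fixed points of $\Gamma$ in $U$.

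The affine functions vanishing on $F$ form a real representation of $\Gamma$, whose dimension is the codimension $c$ of $F$. By Lemma \ref{lem:box}(ii), $c\leq n-3$. This representation has no nonzero invariant vector: an invariant affine function has the same value at $\lambda\in U$ as at the average of the orbit of $\lambda$, and this average lies in $F$. But the smallest dimension of a nontrivial irreducible real representation of $\Gamma$ is $2$ for $n=4$, $3$ for $n=5$, and $n-1$ for $n\geq6$. In all cases it exceeds $n-3$, so $c=0$.

Thus $F$ has an interior point $\lambda$. The distribution $P$ with weights $\lambda$ is sample sticky, since the empirical weights converge to $\lambda$ almost surely.

Given $z\in\cT_n$, let $K$ be the closed simplex with base $\overline U$ and one further vertex $e$, representing $\delta_z$. Extend $f$ to $K$ by the formula \eqref{eq:f}, and let $F'$ be its fiber over $\cO$. If $F'$ were contained in the base, then $K\setminus F'$ would be star-shaped about $e$. This would give $H^*(K,K\setminus F')=0$, contradicting Remark \ref{rmk:VB}. So $F'$ contains a point outside the base. The convex hull of that point and a neighborhood of $\lambda$ in $U$ contains $(1-t)\lambda+te$ for all small $t\geq 0$. Hence $P$ is perturbation sticky.
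\end{proof}

\subsection{Fr\'echet Means in Wald Space}

The wald space \cite{LGNH24} represents a tree with leaf distances $d_{ij}$ by the positive definite matrix $(e^{-d_{ij}})$. It carries the length metric induced by the affine invariant Riemannian metric. It has been conjectured to feature stickiness, see \cite[Section 4.3]{LTH23}. Corollary \ref{cor:dichotomy} proves this if concentrated distributions have unique means. The following direct argument needs no uniqueness.

\begin{theorem}\label{thm:wald}
In the wald space $M$ with $n\geq4$ leaves, let $x$ be a tree with positive pendant edges that is binary except for one vertex of degree four. Let $\Sigma$ be the set of trees with the topology of $x$. Every neighborhood of $x$ carries a distribution $P$ such that, for all $Q$ sufficiently close to $P$ in $\cP^2(M)$, the Fr\'echet mean set of $Q$ is nonempty and contained in $\Sigma$.
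\end{theorem}

\begin{proof}
On each closed orthant, the leaf distances are an injective linear function of the edge lengths. So near $x$, the wald space consists of three smooth Riemannian manifolds, the \emph{pages}, glued along their common boundary $\Sigma$. Normal collars on the pages give coordinates $(a,w)$, with $a$ near the cone point of the $3$-spider and $w\in\Sigma$. In these coordinates, the squared speed of a Lipschitz curve is almost everywhere
\[
|\dot a|^2+g_a(\dot w,\dot w).
\]
Here the Riemannian metrics $g_a$ satisfy $g_{a'}\leq(1+\kappa\,|a-a'|)\,g_a$ for a constant $\kappa$, where $|a-a'|$ is the spider distance. We call $|a-\cO|$ the \emph{height}. For small $r>0$, let $z_1,z_2,z_3$ be the points at height $r$ above $x$ on the three pages, and let $P=\frac13\sum_i\delta_{z_i}$.

Within distance $4r$ of $x$, the metric agrees up to a factor $1+O(r)$ with a flat open book metric $d_0$. A direct computation gives $\int d_0^2(y,z)\,\mathrm dP(z)\geq r^2+d_0^2(x,y)$. Points with $d(x,y)\geq3r$ have distance at least $2r$ from all $z_i$. Hence, for small $r$,
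\[
\int d^2(y,z)\,\mathrm dP(z)\geq\Big(1+\frac1{200}\Big)r^2\quad\text{if }d(x,y)\geq\frac r{10},
\]
whereas the value at $y=x$ is $r^2$. The square root of the integral is $1$-Lipschitz in $P$ for $W_2$. So for $Q$ close to $P$, Fr\'echet means exist and lie within distance $r/10$ of $x$.

Suppose that such a mean $y$ has height $h>0$, say on page $1$. Let $y'\in\Sigma$ have the same $w$-coordinate. Since $d(y,y')=h\leq r/10$, every $z\in M$ satisfies
\begin{equation}\label{eq:wald1}
d^2(y',z)-d^2(y,z)\leq2h\,d(y,z)+h^2\leq h\Big(2d(x,z)+\frac{3r}{10}\Big).
\end{equation}

Now let $z=(a_z,w_z)$ have distance less than $r/10$ from $z_2$ or $z_3$, so that its height $h_z$ is at least $9r/10$. Take a constant speed curve $(a(t),w(t))$, $0\leq t\leq1$, from $y$ to $z$, of length $\ell\leq2r$. Contract $a(t)$ toward $a_z$ along spider geodesics by the factor $\mu=h_z/(h_z+h)$. This gives a curve from $y'$ to $z$. The contraction is $\mu$-Lipschitz, and it moves each $a(t)$ by at most $(1-\mu)\ell\leq3h$. As $\int_0^1|\dot a|^2\,\mathrm dt\geq(h_z+h)^2$, comparing energies yields
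\[
d^2(y',z)\leq(1+3\kappa h)\ell^2-(1-\mu^2)(h_z+h)^2\leq(1+3\kappa h)\ell^2-2hh_z.
\]
Letting $\ell\to d(y,z)$, we obtain for these $z$ that
\begin{equation}\label{eq:wald2}
d^2(y',z)-d^2(y,z)\leq h\Big(12\kappa r^2-\frac{9r}5\Big).
\end{equation}

Write $h\chi(z)$ for the bound \eqref{eq:wald2} where it applies, and for the bound \eqref{eq:wald1} elsewhere. The function $\chi$ depends on $y$ only through its page. It has linear growth and is continuous at the atoms of $P$, and
\[
\int\chi\,\mathrm dP=8\kappa r^2-\frac{13r}{30}<0
\]
for small $r$. So $\int\chi\,\mathrm dQ<0$ for all $Q$ close to $P$, for each of the three pages. Then $y'$ has a smaller Fr\'echet function value than $y$, a contradiction.
\end{proof}

\section{Outlook}

Theorem \ref{thm:main} separates two kinds of stickiness. At a manifold point, such as the cone point of the kale, another mean removes it, at least for concentrated data. At a singular point away from the boundary, it can be removed only by giving up continuity, mixture consistency or Fisher consistency. This supports inference that works with stickiness, such as the methods based on directional derivatives in \cite{LTH23,LNH24}.

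Our proof gives an open set of sticky distributions but no lower bound on its size. It would be useful to know how small this set can be for a mean with a given Lipschitz constant. We also do not know whether Theorem \ref{thm:star} holds without symmetry, or with Wasserstein stickiness.

Triangulability is used to find a conical neighborhood at a generic singular point. Geodesically complete, locally compact CAT($\kappa$) spaces need not have such neighborhoods, and we leave open whether Theorem \ref{thm:main} extends to all of them.

Finally, the data space and the descriptor space are unrelated in our axioms. The results therefore apply to other descriptors, such as principal geodesics, wherever the space of descriptors is triangulable and the three axioms can be verified.

\end{document}
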